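\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\N}{\mathbb N}

\title{Singleton Degrees inside Arbitrary Enumeration Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Singleton reducibility is the special case of enumeration reducibility in
which each axiom asks for at most one element of the oracle. Every
enumeration degree therefore splits into singleton degrees, and Zakharov
showed in 1984 that a nonzero one splits into at least two. Watson obtained
infinitely many for certain $\Sigma^0_2$ enumeration degrees, and Kent did so
for all nonzero $\Sigma^0_2$ enumeration degrees. These results left open
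whether every nonzero enumeration degree contains infinitely many singleton
degrees. The present work answers this question affirmatively. The singleton
degrees inside any nonzero enumeration degree have no minimal element,
contain an infinite antichain and embed every countable upper semilattice.
The same holds for the bounded enumeration degrees.

The proof adapts the method by which Richter, Stephan and Zhang constructed
antichains of one-one degrees inside many-one degrees. It also yields a
density theorem: if two comparable singleton degrees lie in different
enumeration degrees, then every countable upper semilattice embeds between
them. Hence all minimal covers in the singleton degrees occur inside single
enumeration degrees. A short independent section answers a question of Marks
by showing that recursive isomorphism of sets is not uniformly universal.
\end{abstract}

\section{Introduction}

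\noindent
Friedberg and Rogers \cite{FR1959} introduced enumeration reducibility in
1959 as a model of computing from positive information. They also considered
singleton reducibility, where one element of the oracle must suffice for
each element which is enumerated. After passing to complements, singleton
reducibility is essentially $Q$-reducibility, which is known from
Marchenkov's work on Post's programme and from the study of word problems.
Each enumeration degree has a greatest singleton degree, represented by the
set of all finite subsets of any of its members. This set plays the role
which the cylinder plays in a many-one degree, and one asks in both settings
what lies below it.

Zakharov \cite{Za1984} proved that every nonzero enumeration degree contains
at least two singleton degrees. The natural next question is whether it
always contains infinitely many. Watson \cite{Wa1990} showed this for some
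classes of $\Sigma^0_2$ degrees, among them the nonzero $\Delta^0_2$ degrees.
Kent \cite{Ke2008} answered a question of Watson by proving that the
singleton degrees inside a nonzero $\Sigma^0_2$ enumeration degree have no
least element, and he embedded every countable partial order into them.
These results concern sets with an effective approximation. For arbitrary
enumeration degrees, Zakharov's lower bound of two appears to have remained
the best one known. The main result of the present work removes the
restriction to $\Sigma^0_2$ degrees.

A related line of research concerns density. Gutteridge \cite{Gu1971} showed
that there is no minimal enumeration degree, and his proof applies to the
singleton degrees as well. Slaman and Sorbi \cite{SS2014} embedded every
countable partial order below every nonzero enumeration degree and
relativised this result above total degrees. It fails above arbitrary
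degrees, as there are empty intervals of enumeration degrees \cite{CS1996}.
Kent, Ng and Sorbi \cite{KNS2025} answered a question of Cooper
\cite{Co1990} by constructing an empty interval of $\Delta^0_2$ singleton
degrees, and they noted that its endpoints can be placed in the same
enumeration degree. Section~\ref{sec-intervals} shows that the endpoints of
every empty interval are so placed.

The method comes from the solution of Odifreddi's problem on antichains of
one-one degrees by Richter, Stephan and Zhang \cite{RSZ2026}. They replace
each number $n$ by finitely many copies and choose these without consulting
the given set $A$. The copies of $n$ are made to outnumber the relevant
copies of all numbers up to $n$. By counting, an unwanted reduction between
two of the resulting sets then yields a strictly increasing selfreduction of
$A$, so that $A$ is a cylinder. In the present work a similar count allows
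one to spoil every reduction which infers the copies of $n$ from copies of
numbers $m \geq n$. An unwanted reduction then yields a strictly decreasing
selfreduction of $A$, so that $A$ is recursively enumerable.

Two features of enumeration reducibility require a different construction.
First, a requirement cannot occupy a number $n$ until a computation
converges, since a correct reduction need not give any answer when
$n \notin A$. Second, the copies of $n$ must be fixed in advance, since $A$
is to be recovered from them. Therefore all requirements share the same
large blocks of copies, and the construction discards copies instead of
adding them. A discarded copy is put into the set unconditionally. This
device is due to Gutteridge \cite{Gu1971}, whose operator is also independent
of $A$ but leads out of the enumeration degree of every set $A$ which is not
recursively enumerable.

Section~\ref{sec-uniform} turns to one-one degrees and can be read
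separately. Marks \cite{Ma2017} proved that many-one equivalence is not
uniformly universal and stated the corresponding question for recursive
isomorphism as open. It is answered by combining his determinacy theorem with
reductions which are again built without consulting the sets.

Background on enumeration reducibility and its strong forms can be found in
the works of Cooper \cite{Co1990}, Omanadze and Sorbi \cite{OS2006} and
Marsibilio and Sorbi \cite{MS2012}.

\section{Singleton degrees inside enumeration degrees}

\noindent
Sets are subsets of $\N = \{0,1,2,\ldots\}$, finite sets are identified with
their canonical indices, $\langle\cdot,\cdot\rangle$ is a recursive pairing
bijection and r.e.\ stands for recursively enumerable.

\begin{defn}
An enumeration operator is an r.e.\ set $\Phi$ of pairs $(u,F)$ with $F$
finite, called axioms. One puts
\[
 \Phi(B) = \{u : (u,F) \in \Phi \text{ for some } F \subseteq B\}.
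\]
The operator is bounded if there is a constant $k$ with $|F| \leq k$ for all
of its axioms, and it is a singleton operator if one can take $k=1$. One
writes $A \leq_e B$, $A \leq_{be} B$ or $A \leq_s B$ if $A = \Phi(B)$ for an
arbitrary, a bounded or a singleton operator, respectively. The equivalence
classes of these preorders are the enumeration degrees, the bounded
enumeration degrees and the singleton degrees. In each case the r.e.\ sets
form the zero degree and $A \oplus B$ represents the least upper bound of
$A$ and $B$. For an array $B_0,B_1,\ldots$ and a set $S$, let
\[
 B[S] = \{\langle j,v\rangle : j \in S \text{ and } v \in B_j\}.
\]
\end{defn}

\begin{theorem} \label{thm-main}
There are a recursive finite-one surjection $h : \N \to \N$ and uniformly
r.e.\ sets $D_0,D_1,\ldots$ such that, for every set $A$, the sets
$B_i = h^{-1}(A) \cup D_i$ have the following properties.
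\begin{enumerate}
\item $B[S] \leq_s A$ for every r.e.\ set $S$, and
  $B_i \leq_s A \leq_e B_i$ for every $i$.
\item If $B_i = Y \cup \Phi(B[\N - \{i\}])$ for some set $Y$ and some
  bounded operator $\Phi$, then $A \leq_e Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a recursive list $(e_d,k_d,i_d)$, $d \in \N$, of all triples of natural
numbers such that $k_d,i_d \leq d$. Let $\Phi_d$ consist of those axioms
$(u,F)$ of the $e_d$-th enumeration operator for which $|F| \leq k_d$ and
$F$ has no element of the form $\langle i_d,v\rangle$. For every bounded
operator $\Phi$ and every $i$ there is a $d$ with $i_d = i$ and
$\Phi(B[\N-\{i\}]) = \Phi_d(B[\N])$. So the second item follows from these
requirements:
\begin{quote}
$R_d$: For all $A$ and $Y$, if $B_{i_d} = Y \cup \Phi_d(B[\N])$ then
$A \leq_e Y$.
\end{quote}
The work for $R_d$ is divided into \emph{tasks} $(d,n,\sigma)$, where
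$n \geq d$ and $\sigma \subseteq \{0,\ldots,n-1\}$. The number $n$ is the
\emph{level} of the task, and $\sigma$ is a guess at the elements of $A$
below $n$. Each task acts at most once. Let $t_n$ be the number of all tasks
of level at most $n$; this number is finite and can be computed from $n$.

Partition $\N$ into consecutive intervals $I_0,I_1,\ldots$ with
\[
 |I_n| = (n+2)^{t_n} \cdot M_n, \quad\text{where}\quad
 M_n = 1 + |I_0| + \ldots + |I_{n-1}|,
\]
and let $h(v) = n$ for $v \in I_n$. The elements of $I_n$ are the copies of
$n$. The construction maintains sets $L_{j,n} \subseteq I_n$ of \emph{live}
copies, which can only shrink. At every moment,
$D_j = \{v : v \notin L_{j,h(v)}\}$. An axiom $(u,F)$ is called
\emph{$(n,\sigma)$-admissible} if every $\langle j,v\rangle \in F$ satisfies
\[
 h(v) \geq n \quad\text{or}\quad h(v) \in \sigma \quad\text{or}\quad
 v \in D_j.
\]
Since the sets $D_j$ only grow, an admissible axiom stays admissible.

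\begin{algo} \label{algo-main}
Initially $L_{j,n} = I_n$ for $j \leq n$ and $L_{j,n} = \emptyset$ for
$j > n$.

In stage $s$ one goes through the tasks of level at most $s$ in a fixed
order. Let $(d,n,\sigma)$ be the current task and $i = i_d$. The task acts
if it has not acted before and every $u \in L_{i,n}$ has an axiom which is
enumerated into $\Phi_d$ within $s$ steps and is currently
$(n,\sigma)$-admissible. Let $(u,F_u)$ be the first such axiom for $u$. The
action has two steps.
\begin{enumerate}
\item Let $Z$ consist of the least $|L_{i,n}|/(n+2)$ elements of $L_{i,n}$.
  For each $j$ let
  \[
   U_j = \{v : \langle j,v\rangle \in F_u \text{ for some } u \in Z\}.
  \]
\item For $m = n$ and for every $m > n$ such that $I_m$ meets some $U_j$,
  do the following for all $j \leq m$: replace $L_{j,m}$ by the set of the
  least $|L_{j,m}|/(m+2)$ elements of $L_{j,m} - U_j$.
\end{enumerate}
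\end{algo}

\noindent
The definition of $\Phi_d$ gives $U_i = \emptyset$, so the second step
replaces $L_{i,n}$ by $Z$. The algorithm does not refer to $A$ or $Y$. The
verification consists of four claims.

\begin{claim} \label{clm-count}
Every action can be carried out and changes only finitely many sets
$L_{j,m}$. For each $m$ there is, before and after every action, a number
$r_m \geq 0$ such that
\[
 |L_{j,m}| = (m+2)^{r_m} \cdot M_m \quad\text{for all } j \leq m,
\]
and $t_m - r_m$ is at most the number of tasks of level at most $m$ which
have acted.
\end{claim}

\noindent
Initially this holds with $r_m = t_m$. Assume that it holds when a task
$(d,n,\sigma)$ is about to act, and write $\ell_m = (m+2)^{r_m} M_m$. For
$m \geq n$, this task is one of the $t_m$ tasks of level at most $m$ and has
not yet acted. Hence $r_m \geq 1$ and $\ell_m$ is divisible by $m+2$. As
$k_d \leq d \leq n$, one has
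\[
 |U_j| \leq k_d \cdot |Z| \leq \frac{n}{n+2} \cdot \ell_n
 \quad\text{for all } j.
\]
So for $j \leq n$ the set $L_{j,n} - U_j$ has at least $2\ell_n/(n+2)$
elements. For $m > n$ one has
\[
 |U_j| \leq |I_n| < M_m \leq \frac{\ell_m}{m+2},
\]
so for $j \leq m$ the set $L_{j,m} - U_j$ has at least $(m+1)\ell_m/(m+2)$
elements. In both cases there are enough elements for the second step. The
union of all $U_j$ is finite, so only finitely many $m$ are concerned. For
each of them $r_m$ decreases by one, and each of them is at least $n$. This
preserves the claim.

It follows that the algorithm is effective, that the $D_j$ are uniformly
r.e.\ and that each $L_{j,n}$ has a final value, which is nonempty when
$j \leq n$. From now on $L_{j,n}$, $D_j$ and admissibility refer to the final
values, and $A$ is an arbitrary set.

\begin{claim}
The first item of the theorem holds.
\end{claim}

\noindent
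For r.e.\ $S$, take the axioms $(\langle j,v\rangle,\{h(v)\})$ for all
$j \in S$ and all $v$, together with the axioms
$(\langle j,v\rangle,\emptyset)$ for $j \in S$ and $v \in D_j$. They form a
singleton operator which maps $A$ to $B[S]$. The case $S = \{i\}$ gives
$B_i \leq_s A$.

If $n \in A$ then $I_n \subseteq B_i$. If $n \notin A$ and $n \geq i$ then
$I_n - B_i = L_{i,n} \neq \emptyset$. Thus
$n \in A \Leftrightarrow I_n \subseteq B_i$ for all $n \geq i$. A finite table
handles the numbers below $i$, so $A \leq_e B_i$.

\begin{claim} \label{clm-forced}
If the task $(d,n,\sigma)$ acts and $\sigma \subseteq A$, then
$L_{i_d,n} \subseteq \Phi_d(B[\N])$.
\end{claim}

\noindent
The set $L_{i_d,n}$ is contained in the set $Z$ chosen by the action. Let
$u \in Z$ and $\langle j,v\rangle \in F_u$. If $h(v) \geq n$, then
$v \in D_j$: either $j > h(v)$ and $v$ was never live for $j$, or the second
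step has made $L_{j,h(v)}$ disjoint from $U_j$. If $h(v) < n$, then
admissibility gives $h(v) \in \sigma \subseteq A$ or $v \in D_j$. So
$v \in B_j$ in all cases. Hence $F_u \subseteq B[\N]$ and
$u \in \Phi_d(B[\N])$.

\begin{claim} \label{clm-self}
Let $i = i_d$ and assume that $B_i = Y \cup \Phi_d(B[\N])$. Let
$P(n,\sigma)$ be the set of all $u \in I_n$ which have an
$(n,\sigma)$-admissible axiom in $\Phi_d$. Then, for all $n \geq d$,
\[
 n \in A \;\Leftrightarrow\;
 \exists \sigma \subseteq A \cap \{0,\ldots,n-1\}\;
 [\, I_n \subseteq Y \cup P(n,\sigma) \,].
\]
\end{claim}

\noindent
Let $n \in A$ and take $\sigma = A \cap \{0,\ldots,n-1\}$. Every $u \in I_n$
is in $B_i$, so $u$ is in $Y$ or has an axiom $(u,F) \in \Phi_d$ with
$F \subseteq B[\N]$. Each $\langle j,v\rangle \in F$ then satisfies
$h(v) \in A$ or $v \in D_j$. Therefore the axiom is $(n,\sigma)$-admissible.

For the converse, let $\sigma$ be as on the right side and suppose that
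$n \notin A$. The set $L_{i,n}$ is nonempty, because $i \leq d \leq n$. It is
disjoint from $B_i$ and hence from $Y$, so $L_{i,n} \subseteq P(n,\sigma)$.
At all sufficiently late stages, $L_{i,n}$ has its final value and each of
its finitely many elements has an axiom which has been enumerated and has
become admissible. So the task $(d,n,\sigma)$ acts at such a stage unless it
has acted earlier. Now Claim~\ref{clm-forced} gives
$L_{i,n} \subseteq \Phi_d(B[\N]) \subseteq B_i$, a contradiction.

\medskip
\noindent
Claim~\ref{clm-self} is the strictly decreasing selfreduction, and it remains
to iterate it. Under the assumption of that claim, define $\Psi(V)$ for each
set $V$ by recursion on $n$. For $n < d$, let $n \in \Psi(V)$ iff $n \in A$.
For $n \geq d$, let $n \in \Psi(V)$ iff there is a set
$\sigma \subseteq \Psi(V) \cap \{0,\ldots,n-1\}$ with
$I_n \subseteq V \cup P(n,\sigma)$.

The first clause is a finite table, and the sets $P(n,\sigma)$ are uniformly
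r.e. So the relation $n \in \Psi(F)$ is r.e.\ in $n$ and the finite set $F$.
Furthermore, $n \in \Psi(V)$ holds iff $n \in \Psi(F)$ for some finite
$F \subseteq V$. Thus $\Psi$ is given by an enumeration operator. Induction on
$n$ with Claim~\ref{clm-self} shows that $\Psi(Y) = A$. Hence $R_d$ is
satisfied.
\end{proof}

\noindent
Taking $Y = \emptyset$ answers the question from the introduction.

\begin{corollary} \label{cor-main}
Every nonzero enumeration degree contains an infinite antichain of singleton
degrees and an infinite antichain of bounded enumeration degrees. Among the
singleton degrees inside it none is minimal, and the same holds for the
bounded enumeration degrees inside it.
\end{corollary}

\begin{proof}
Let $A$ be any member of the degree, so that $A \not\leq_e \emptyset$. By
Theorem~\ref{thm-main}, all $B_i$ lie in the enumeration degree of $A$ and
$B_i \not\leq_{be} B[\N-\{i\}]$. For $j \neq i$ one has
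$B_j \leq_s B[\N-\{i\}]$, hence $B_i \not\leq_{be} B_j$ and in particular
$B_i \not\leq_s B_j$. Furthermore, $B_0 \leq_s A$, while $A \leq_{be} B_0$
would imply $B_1 \leq_{be} B_0$. So $B_0$ is strictly below $A$ for both
reducibilities.
\end{proof}

\section{Intervals of singleton degrees} \label{sec-intervals}

\noindent
The set $Y$ in Theorem~\ref{thm-main} is arbitrary, which permits working
above any given singleton degree. In the following, an embedding of upper
semilattices is a map which preserves joins and which preserves and reflects
the order. The passage from an independent array to embeddings is the
standard one; see for example Slaman and Sorbi \cite{SS2014}.

\begin{theorem} \label{thm-interval}
Assume that $X \leq_s A$ and $A \not\leq_e X$. Then every countable upper
semilattice embeds into the singleton degrees strictly between $X$ and $A$,
and the embedding can be chosen with its range inside the enumeration degree
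of $A$.
\end{theorem}

\begin{proof}
Take the array $B_0,B_1,\ldots$ for $A$ from Theorem~\ref{thm-main}. For
recursive sets $S$ let $C_S = X \oplus B[S]$. Then
$X \leq_s C_S \leq_s A$. If $S \subseteq T$, then the axioms
$(\langle j,v\rangle,\{\langle j,v\rangle\})$ with $j \in S$ reduce $B[S]$
to $B[T]$, so $C_S \leq_s C_T$. As $B[S \cup T] = B[S] \cup B[T]$, it
follows that $C_{S \cup T} \equiv_s C_S \oplus C_T$.

Next one shows that
\begin{equation} \label{eq-indep}
 i \notin T \;\Rightarrow\; B_i \not\leq_s C_T.
\end{equation}
Otherwise some singleton operator maps $X \oplus B[\N-\{i\}]$ to $B_i$. None
of its axioms refers to both halves of this join. Let $Y$ be the set
enumerated by those axioms which do not refer to the second half. Then
$Y \leq_s X$, and the other axioms give a singleton operator $\Phi$ with
$B_i = Y \cup \Phi(B[\N-\{i\}])$. Theorem~\ref{thm-main} now yields
$A \leq_e Y \leq_e X$, contrary to the assumption.

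Since $B_i \leq_s C_S$ for $i \in S$, statement (\ref{eq-indep}) shows that
$C_S \leq_s C_T$ holds exactly when $S \subseteq T$. If $0 \in S$, then
$A \leq_e B_0 \leq_s C_S$, so $C_S \equiv_e A$ and $C_S \not\leq_s X$. If
$1 \notin S$, then $A \not\leq_s C_S$ by (\ref{eq-indep}), because
$B_1 \leq_s A$.

It therefore suffices to embed a given countable upper semilattice $U$ into
the recursive sets which contain $0$ and omit $1$, ordered by inclusion. The
map $x \mapsto \{z \in U : x \not\leq z\}$ embeds $U$ into its power set and
turns joins into unions. Its range generates a countable Boolean algebra.
This algebra embeds into the countable atomless Boolean algebra, which can be
realised by the finite unions of residue classes modulo powers of two. These
sets are recursive. Finally, replace each such set $S$ by
$\{0\} \cup \{j+2 : j \in S\}$.
\end{proof}

\begin{corollary} \label{cor-embed}
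Let $A$ be a set which is not r.e. Every countable upper semilattice, and
hence every countable partial order, embeds into
\begin{description}
\item[(a)] the singleton degrees below $A$ inside the enumeration degree
  of $A$;
\item[(b)] the bounded enumeration degrees below $A$ inside the enumeration
  degree of $A$.
\end{description}
The existential theory of each of these structures in the language
$\{\leq,\vee\}$ is decidable and does not depend on $A$.
\end{corollary}

\begin{proof}
Part (a) is the case $X = \emptyset$ of Theorem~\ref{thm-interval}. In this
case Theorem~\ref{thm-main} gives (\ref{eq-indep}) also with $\leq_{be}$ in
place of $\leq_s$, so the same sets $C_S$ prove (b). A countable partial
order embeds into the finite unions of its principal ideals, which form a
countable upper semilattice. Finally, $n$ elements generate an upper
semilattice of size less than $2^n$. So an existential sentence with
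$n \geq 1$ variables holds in (a) or (b) iff it holds in some upper
semilattice of size less than $2^n$.
\end{proof}

\begin{corollary} \label{cor-cover}
If $X <_s A$ and the singleton degrees between $X$ and $A$ contain no
infinite antichain, then $X \equiv_e A$. In particular, a singleton degree
and any minimal cover of it lie in the same enumeration degree.
\end{corollary}

\noindent
This is immediate from Theorem~\ref{thm-interval}, as $X \leq_s A$ implies
$X \leq_e A$.

\begin{rem}
The minimal cover of Kent, Ng and Sorbi \cite{KNS2025} shows that the
assumption $A \not\leq_e X$ in Theorem~\ref{thm-interval} cannot be weakened
to $A \not\leq_s X$. On the other hand, the theorem applies even if the
enumeration degree of $A$ is a minimal cover of that of $X$.

For $X$ other than an r.e.\ set, the proof depends on the fact that a
singleton axiom cannot combine information from both halves of a join.
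Indeed, a number $n \geq i$ is in $A$ iff some element of $I_n$ is in $B_i$
and not in $D_i$. Thus $A \leq_{be} B_i \oplus (\N - D_i)$ for every $A$.
\end{rem}

\section{One-one degrees and uniform reductions} \label{sec-uniform}

\noindent
Dougherty and Kechris \cite{DK2000} raised the question whether recursive
isomorphism of subsets of $\N$ is universal, that is, whether every Borel
equivalence relation with countable classes is Borel reducible to it. Marks
\cite{Ma2017} studied \emph{uniform} universality, where a witness for the
equivalence of two points must be translated into a witness for the
equivalence of their images independently of the points. He showed that
many-one equivalence of sets is not uniformly universal, and he left the
question open for recursive isomorphism.

Let $\Gamma$ be the free group on $a,b$. Uniform universality of recursive
isomorphism would provide, for every Borel action of $\Gamma$ on a standard
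Borel space $\Omega$, a Borel map $F : \Omega \to 2^\N$ and recursive
permutations $\pi_a,\pi_b$ such that
\begin{description}
\item[(U1)] $F(ax) = \pi_a(F(x))$ and $F(bx) = \pi_b(F(x))$ for all $x$;
\item[(U2)] $F(x)$ and $F(y)$ are recursively isomorphic only if
  $y \in \Gamma x$.
\end{description}
Here sets are identified with their characteristic functions.

For a countable group $H$, let $\mathrm{Fr}(H)$ be the set of points with
trivial stabiliser under the left shift action of $H$ on $(2^\N)^H$. The
following theorem of Marks \cite[Theorem 1.2 of the arXiv version]{Ma2017}
is used:
\begin{quote}
If $H$ is the free product of countable groups $H_0,H_1,\ldots$ and
$\mathrm{Fr}(H)$ is partitioned into Borel sets $E_0,E_1,\ldots$, then for
some $k$ there is a continuous $H_k$-equivariant map from $\mathrm{Fr}(H_k)$
into $E_k$.
\end{quote}
The deduction of Claim~\ref{clm-game} from it is essentially his colouring
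argument. The new step makes the reductions one-one. As in the classical
treatment of cylinders, which is also the last step in \cite{RSZ2026}, one
moves each number to a value not used before.

\begin{theorem} \label{thm-uniform}
Let $G$ be the free group on $a,b,g$ and let its subgroup $\Gamma$ act on
$\Omega = \mathrm{Fr}(G)$. Then no $F,\pi_a,\pi_b$ satisfy (U1) and (U2).
Hence recursive isomorphism on $2^\N$ is not uniformly universal.
\end{theorem}

\begin{proof}
Assume (U1). The permutations $\pi_a,\pi_b$ define a recursive action of
$\Gamma$ on $\N$, and
\begin{equation} \label{eq-equiv}
 F(w^{-1}x)(n) = F(x)(wn) \quad\text{for all } w \in \Gamma,\
 x \in \Omega,\ n \in \N.
\end{equation}

\begin{claim} \label{clm-game}
If $\tau_0,\tau_1,\ldots$ freely generate a subgroup $H$ of $G$ and the maps
$c_k : \Omega \to \{0,1\}$ are Borel, then some $x \in \Omega$ satisfies
$c_k(x) = c_k(\tau_k x)$ for all $k$.
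\end{claim}

\noindent
For $y \in \mathrm{Fr}(H)$ let $\iota(y)(w)$ be the sequence $y(w)$ prefixed
by a $1$ if $w \in H$, and the zero sequence if $w \in G - H$. The map
$\iota$ is continuous and $H$-equivariant. An element of $G$ which fixes
$\iota(y)$ lies in $H$ and fixes $y$, so $\iota(y) \in \Omega$.

If the claim fails, put $y$ into $E_k$ for the least $k$ with
$c_k(\iota(y)) \neq c_k(\tau_k\iota(y))$. Marks's theorem, applied to the
cyclic groups generated by the $\tau_k$, then gives a Borel map
$c : \mathrm{Fr}(\mathbb Z) \to \{0,1\}$ which changes its value under the
shift at every point. The set $\mathrm{Fr}(\mathbb Z)$ is conull for the
product measure. So $c^{-1}(0)$ has measure $1/2$ and is invariant under the
square of the shift, which contradicts the ergodicity of that square.

\medskip
\noindent
Let $W$ be the set of nonempty reduced words in $\Gamma$ whose first and
last letters are in $\{b,b^{-1}\}$, and let $W_k = a^k W a^{-k}$.

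\begin{claim} \label{clm-words}
Every sequence with $w_k \in W_k$ for all $k$ freely generates a subgroup.
Furthermore, $W_k n = \Gamma n$ if the orbit $\Gamma n$ is finite, and
$W_k n$ is infinite otherwise.
\end{claim}

\noindent
The set $W$ is closed under nonzero powers. So a product of $r \geq 1$
nonzero powers of the $w_k$, with adjacent indices distinct, has the form
\[
 a^{k_1} y_1 a^{k_2-k_1} y_2 \cdots y_r a^{-k_r}
 \quad\text{with } y_1,\ldots,y_r \in W.
\]
This word is reduced and nonempty.

As $W_k n = a^k W(a^{-k}n)$, it suffices to prove the second statement for
$W$. If $\Gamma n$ is finite, choose $r > 0$ such that $b^r$ acts trivially
on it. For $w \in \Gamma$ and large $j$, the element $b^{rj} w b^{rj}$ is in
$W$ and maps $n$ to $wn$.

Now let $\Gamma n$ be infinite. If the numbers $b^j n$ are all distinct, then
$Wn$ is infinite. Otherwise $b^r n = n$ for some $r > 0$. For $w \in \Gamma$
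and large $j$, the reduced form of $wb^{rj}$ ends with $b$, and so one of
$bwb^{rj}$ and $b^{-1}wb^{rj}$ is in $W$. Thus $Wn$ contains $bwn$ or
$b^{-1}wn$ for each $w$, and it is again infinite.

\medskip
\noindent
Define $p(n) = u_n n$ by recursion on $n$, where $u_n$ is the first element
of $W_{2n}$ with $u_n n \notin \{p(0),\ldots,p(n-1)\}$. By
Claim~\ref{clm-words} this search succeeds if $\Gamma n$ is infinite. It also
succeeds if $\Gamma n$ is finite, because $p$ preserves orbits and so fewer
than $|\Gamma n|$ elements of this orbit have been used. Define
$q(n) = v_n n$ with $v_n \in W_{2n+1}$ in the same way. Both $p$ and $q$ are
recursive and one-one.

Let $\tau_{2n} = u_n^{-1} g$ and $\tau_{2n+1} = g^{-1} v_n^{-1}$. The
homomorphism from $G$ to $\Gamma$ which deletes $g$ maps each $\tau_k$ into
$W_k$. So the $\tau_k$ freely generate a subgroup by Claim~\ref{clm-words}.
Apply Claim~\ref{clm-game} to
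\[
 c_{2n}(x) = F(x)(n) \quad\text{and}\quad c_{2n+1}(x) = F(gx)(n).
\]
By (\ref{eq-equiv}), the resulting point $x$ satisfies, for all $n$,
\begin{align*}
 F(x)(n)  &= F(u_n^{-1} g x)(n) = F(gx)(p(n)), \\
 F(gx)(n) &= F(v_n^{-1} x)(n) = F(x)(q(n)).
\end{align*}
Thus $F(x)$ and $F(gx)$ are one-one equivalent, and they are recursively
isomorphic by Myhill's theorem \cite{My1955}. But $gx \notin \Gamma x$, since
$G$ acts freely on $\Omega$. So (U2) fails.
\end{proof}

\section{Conclusion}

\noindent
The lower bound of Zakharov and the $\Sigma^0_2$ results of Watson and Kent
left open how many singleton degrees an arbitrary enumeration degree
contains. The number is one for the zero degree and countably infinite for
all other degrees. The results can be grouped as follows.

\medskip
\noindent
{\bf (a) Singleton degrees inside enumeration degrees.}
Below each singleton degree in a nonzero enumeration degree, and still inside
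that enumeration degree, one finds a copy of every countable upper
semilattice. The same is true of bounded enumeration degrees. One fixed array
of singleton operators produces the required independent sets from every set
which is not r.e.

\medskip
\noindent
{\bf (b) Intervals of singleton degrees.}
An interval whose endpoints lie in different enumeration degrees embeds every
countable upper semilattice. So density can fail only inside a single
enumeration degree, where it does fail by the theorem of Kent, Ng and Sorbi.

\medskip
\noindent
{\bf (c) Recursive isomorphism.}
Recursive isomorphism of sets is not uniformly universal. Marks
\cite{Ma2017} conjectured that universality always implies uniform
universality, and also that recursive isomorphism of sets is not universal.
By Theorem~\ref{thm-uniform} the first conjecture implies the second. Neither
conjecture is settled here.

\medskip
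\noindent
{\bf Open Questions.}
The results suggest three questions on the singleton degrees inside a nonzero
enumeration degree.
\begin{enumerate}
\item Do they always contain an empty interval?
\item Can the greatest of them be a minimal cover?
\item Does every finite lattice embed into them with meets preserved as well
  as joins?
\end{enumerate}

\end{document}
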